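# The complete list of interconnections between analytic approaches to nonlinear ordinary differential equations of every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobi last multipliers, Lie point and dynamical symmetries, $\lambda$-symmetries, adjoint-symmetries, integrating factors and Prelle–Singer null forms are linked by known identities. To use most of these identities one must solve a further differential equation. For ordinary differential equations (ODEs) of each order $n\ge2$, we determine all the implications among the quantities that hold in closed form. They follow from a short list of rules, none of which requires an integration. Every combination of quantities allowed by the rules is realised by an algebraic ODE for which the missing quantities do not exist even as differentially algebraic functions. There are 13, 33 and 41 combinations in orders two, three and four, and 48 in each higher order. Three examples illustrate the results.

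**Keywords:** null forms, symmetries, integrating factors, Jacobi last multipliers, differentially algebraic functions

## 1. Introduction

Mohanasubha *et al.* (2015) asked whether, for a third-order ODE, one of the usual integrability quantities is enough to produce all the others. They had earlier treated order two (2014), and they later extended the analysis to arbitrary order (2016). Their answer is affirmative. It rests on identities such as

$$D[\lambda]+\lambda^2+U\lambda+S=0, \tag{1.1}$$

which links a $\lambda$-symmetry to the null forms $U,S$. To obtain $\lambda$ from $U$ and $S$, however, one has to solve (1.1), and several other steps in their scheme are of the same kind.

The closest recent work is that of Duarte & da Mota (2026). They identify null forms with hyperplane fields, and $\lambda$-symmetries with line fields, on the local space of solutions. They show that null forms come from a first integral exactly when a Frobenius condition holds, and that $n-1$ independent $\lambda$-symmetries determine a set of null forms. These results concern arbitrary meromorphic functions in a flow box, where quantities of every kind always exist.

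We consider the following question. If some of the quantities are known in closed form, which others must exist in closed form? We answer it for every order and every collection of starting quantities.

The analysis has two parts. In the first we derive rules that need only algebra and differentiation. The rules of order two are essentially known (Muriel & Romero 2009; Mohanasubha *et al.* 2014). Most of the others are applications of the calculus of invariant forms (Cartan 1922), which is used in a similar way in fluid dynamics (Tur & Yanovsky 1993). Two rules, which combine null forms with a symmetry in orders three and four, need a separate construction.

The second part contains the main result, that there are no other rules. In particular, for $n\ge3$ the answer to the original question is negative in closed form, and for $n\ge5$ only the obvious implications survive. The proof borrows two ideas from nonlinear differential Galois theory. One is to study rational first integrals on jet spaces (Malgrange 2002; Casale 2006). The other is to control them by specialising a parameter (Casale & Davy 2020). We prove directly what we need.

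Section 2 recalls the methods. Sections 3 and 4 contain the two parts of the proof. Section 5 gives examples, and Section 6 draws consequences for the choice of starting quantities.

## 2. Methods

We consider

$$x^{(n)}=\phi(t,x_0,\dots,x_{n-1}),\qquad x_i=x^{(i)},\quad n\ge2, \tag{2.1}$$

and write $\phi_i=\partial\phi/\partial x_i$. Functions are complex analytic. Quantities used together are given on a common domain, which we shrink when necessary.

Equation (2.1) is a first-order system $\dot y=v(t,y)$ with $y=(x_0,\dots,x_{n-1})$. For any such system, and any $t$-dependent tensor field $\sigma$ on $y$-space, put

$$D\sigma=\partial_t\sigma+\mathcal L_v\sigma ,$$

where $\mathcal L$ is the Lie derivative. On functions $D$ is the total derivative. It commutes with the exterior derivative $d$, taken in $y$ only. It obeys the Leibniz rule for wedge products, contractions and Lie derivatives.

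We call a nonzero $\sigma$ *invariant* if $D\sigma=0$, and *semi-invariant* if $D\sigma$ is a function times $\sigma$. The coordinate volume form $\nu$ is always semi-invariant.

For (2.1) we have $D\nu=\phi_{n-1}\nu$. For $Z=\sum Z^i\partial_{x_i}$ and $\theta=\sum\theta_i\,dx_i$,

$$(DZ)^i=D[Z^i]-Z^{i+1},\qquad (D\theta)_i=D[\theta_i]+\theta_{i-1}+\phi_i\theta_{n-1}, \tag{2.2}$$

where $Z^n=\sum\phi_jZ^j$ and $\theta_{-1}=0$. Hence a semi-invariant $Z$ has $Z^0\ne0$, and a semi-invariant $\theta$ has $\theta_{n-1}\neq0$. Otherwise all components would vanish in turn.

We distinguish eight *types* of quantity, denoted by sans-serif letters. Their tensor descriptions follow from (2.2).

### (a) Jacobi last multipliers and Darboux polynomials

A multiplier (type $\mathsf M$) is a nonzero solution of $D[M]+\phi_{n-1}M=0$. Equivalently, $\mu=M\nu$ is an invariant $n$-form.

Darboux polynomials enter the scheme of Mohanasubha *et al.* (2015) as solutions of $D[F]=\phi_{n-1}F$, with non-polynomial solutions admitted. These are the functions $1/M$, so we include them in type $\mathsf M$.

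### (b) Lie symmetries

A dynamical symmetry (type $\mathsf Q$) is a nonzero solution of $D^n[Q]=\sum\phi_iD^i[Q]$. Equivalently, it is an invariant vector field, with components $Z^i=D^i[Q]$. It is a Lie point symmetry (type $\mathsf P$) if $Q=\eta(t,x)-\dot x\,\xi(t,x)$.

### (c) Adjoint-symmetries and integrating factors

An adjoint-symmetry (type $\mathsf A$) is a nonzero solution of $(-D)^n[\Lambda]=\sum(-D)^i[\phi_i\Lambda]$. Equivalently, it is an invariant one-form $\omega$, with $\omega_{n-1}=\Lambda$.

It is an integrating factor (type $\mathsf R$) when $d\omega=0$, in which case $\omega=dI$ for a first integral $I$. The need for an additional condition is discussed by Anco & Bluman (1998).

### (d) $\lambda$-symmetries

Every $\lambda$-symmetry (Muriel & Romero 2001) with characteristic $Q$ is equivalent to one with vector field $\partial_x$, on replacing $\lambda$ by $\lambda+D[Q]/Q$. Type $\mathsf L$ therefore consists of the solutions of

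$$(D+\lambda)^n[1]=\sum\phi_i(D+\lambda)^i[1].$$

These correspond to semi-invariant vector fields up to a factor, through $Z^i=(D+\lambda)^i[1]$ and $DZ=-\lambda Z$.

### (e) Extended Prelle–Singer method

Null forms (type $\mathsf N$) are solutions $S_0,\dots,S_{n-2}$ of

$$D[S_i]=(S_{n-2}+\phi_{n-1})S_i-S_{i-1}-\phi_i,\qquad S_{-1}=0. \tag{2.3}$$

For $n=3$ one writes $S=S_0$ and $U=S_1$. Null forms correspond to semi-invariant one-forms up to a factor, through $\theta=dx_{n-1}+\sum S_i\,dx_i$.

We call them *compatible* (type $\mathsf C$) if $\theta\wedge d\theta=0$. This is the condition for the remaining Prelle–Singer equations to have a nonzero local solution (Duarte & da Mota 2026).

All types except $\mathsf P$ thus make sense for any first-order system. They are unaffected by $t$-dependent changes of $y$.

### (f) Closed forms

A function is *differentially algebraic* if it and all its partial derivatives generate a field of finite transcendence degree over $\mathbb C$. This class is closed under algebraic operations, differentiation and algebraic changes of variables. It contains the algebraic, elementary and Liouvillian functions of $(t,y)$. It also contains elliptic, hypergeometric and Painlevé functions, with fixed parameters, of such arguments.

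## 3. Interconnections

In every order the definitions give

$$\mathsf P\Rightarrow\mathsf Q\Rightarrow\mathsf L,\qquad \mathsf R\Rightarrow\mathsf A\Rightarrow\mathsf N,\qquad \mathsf R\Rightarrow\mathsf C\Rightarrow\mathsf N. \tag{3.1}$$

The *rules of order $n$* are (3.1) together with the relevant column of Table 1, in which $+$ means "and". For $n\ge5$ they consist of (3.1) alone.

**Table 1.** Additional rules.

| $n=2$ | $n=3$ | $n=4$ |
|---|---|---|
| (2a) $\mathsf L\Leftrightarrow\mathsf N\Leftrightarrow\mathsf C$ | (3a) $\mathsf A\Rightarrow\mathsf R$ or $\mathsf L$ | (4a) $\mathsf N\Rightarrow\mathsf C$ or $\mathsf L$ |
| (2b) $\mathsf A\Rightarrow\mathsf R$ or $\mathsf M$ | (3b) $\mathsf A+\mathsf M\Rightarrow\mathsf R$ or $\mathsf Q$ | (4b) $\mathsf A+\mathsf M\Rightarrow\mathsf C$ or $\mathsf Q$ |
| (2c) $\mathsf A+\mathsf M\Rightarrow\mathsf Q$ | (3c) $\mathsf A\Rightarrow\mathsf C$ or $\mathsf M$ | (4c) $\mathsf N+\mathsf Q+\mathsf M\Rightarrow\mathsf C$ or $\mathsf A$ |
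| (2d) $\mathsf Q+\mathsf M\Rightarrow\mathsf A$ | (3d) $\mathsf N+\mathsf M\Rightarrow\mathsf C$ or $\mathsf A$ | |
| | (3e) $\mathsf N+\mathsf Q\Rightarrow\mathsf C$ or $\mathsf A$ | |

A set of types is *admissible* if, whenever it contains the premises of a rule, it contains one of the conclusions.

**Theorem.** *Let $n\ge2$.*

*(A) The rules of order $n$ hold for every equation (2.1). A quantity named in the conclusion is obtained from $\phi$ and the premises by rational operations, differentiation and the extraction of square or cube roots.*

*(B) For every admissible set $\Pi$ there is an equation (2.1), with $\phi$ algebraic, which has an algebraic quantity of each type in $\Pi$ and has no differentially algebraic quantity of any other type on any subdomain.*

*The number of admissible sets is 13, 33 and 41 for $n=2,3,4$, and 48 for $n\ge5$.*

It follows that an implication among the types, with any number of premises and alternatives, holds in closed form for all algebraic equations exactly when it is a logical consequence of the rules. This is so whether "closed form" means algebraic, elementary, Liouvillian or differentially algebraic.

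We prove (A) in this section. The arguments apply to any first-order system of dimension $n$.

### (a) Connections through forms of degree $n-1$ and $n$

The relation $\sigma=\iota_Z\nu$ matches semi-invariant $(n-1)$-forms $\sigma$ with semi-invariant vector fields $Z$. If an invariant $n$-form $\mu$ is known, the relation $\sigma=\iota_Z\mu$ matches invariant forms with invariant fields. Let $\theta$ be a semi-invariant one-form and $\omega$ an invariant one.

For $n=2$, the forms $\sigma$ are one-forms and all three-forms vanish. This gives (2a), (2c) and (2d). The form $d\omega$ is zero or an invariant two-form, which gives (2b).

For $n=3$, either $d\omega=0$ or we may take $\sigma=d\omega$. This gives (3a) and (3b). The form $\omega\wedge d\omega$ is zero or an invariant three-form, which gives (3c).

For $n=4$, we take $\sigma=\theta\wedge d\theta$ or $\sigma=\omega\wedge d\omega$, unless that form vanishes. This gives (4a) and (4b).

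### (b) Connection between null forms and multipliers

Let $D\theta=\rho\theta$. We say that $\sigma$ has *weight* $k$ if $D\sigma=k\rho\sigma$. A nonzero scalar $s$ of weight $k\ne0$ yields the invariant form $s^{-1/k}\theta$, and hence type $\mathsf A$.

Weights can be read off from homogeneity. Suppose that an expression $\sigma(\theta)$ is annihilated by $D$ whenever $\theta$ is invariant, and that $\sigma(f\theta)=f^k\sigma(\theta)$ for all nonvanishing functions $f$. Taking a local solution of $D[f]=-\rho f$ shows that $\sigma(\theta)$ has weight $k$. The function $f$ is needed only for this verification.

Thus $\theta\wedge d\theta$ has weight 2. For $n=3$, write $\theta\wedge d\theta=s\mu$. If $s=0$ we have $\mathsf C$, and otherwise we have $\mathsf A$. This proves (3d).

### (c) Connection between null forms and symmetries

We prove (3e) and (4c) together. Let $Z$ be an invariant vector field and, for $n=4$, let $\mu$ be an invariant four-form. The scalar $\theta(Z)$ has weight 1, so we may assume $\theta(Z)=0$.

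We use the following observation twice. *A three-form $\sigma$ of nonzero weight with $\iota_Z\sigma=0$ either vanishes or yields $\mathsf A$.* For $n=3$ it always vanishes. For $n=4$ it equals $s\,\iota_Z\mu$, where $s$ has the same weight as $\sigma$.

Put $\theta'=\mathcal L_Z\theta$ and $\theta''=\mathcal L_Z\theta'$. Both annihilate $Z$. We look for a nonzero one-form $\zeta$ of weight 1 such that

$$\zeta(Z)=0,\qquad \zeta\wedge\mathcal L_Z\zeta=0. \tag{3.2}$$

If $\theta\wedge\theta'=0$, take $\zeta=\theta$. Otherwise apply the observation to $\theta\wedge\theta'\wedge\theta''$, which has weight 3. Either we obtain $\mathsf A$, or $\theta''=a\theta+b\theta'$ for unique functions $a,b$. In the second case define

$$\tilde\theta=\theta'-\tfrac b2\,\theta,\qquad J=a+\tfrac14b^2-\tfrac12Z(b). \tag{3.3}$$

Then

$$\mathcal L_Z\theta=\tfrac b2\theta+\tilde\theta,\qquad \mathcal L_Z\tilde\theta=\tfrac b2\tilde\theta+J\theta. \tag{3.4}$$

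Under $\theta\mapsto f\theta$ we have $\theta'\mapsto f\theta'+Z(f)\theta$ and $b\mapsto b+2Z(f)/f$. Hence $\tilde\theta\mapsto f\tilde\theta$, and $J$ is unchanged by (3.4). So $\tilde\theta$ has weight 1 and $D[J]=0$.

If $J$ is not constant, $dJ$ is an invariant one-form and we have $\mathsf A$. If $J=c^2$ is constant, put $\zeta=\tilde\theta+c\theta$. By (3.4), $\mathcal L_Z\zeta=(b/2+c)\zeta$, so (3.2) holds.

Finally, $\zeta\wedge d\zeta$ has weight 2, and (3.2) gives

$$\iota_Z(\zeta\wedge d\zeta)=-\zeta\wedge\mathcal L_Z\zeta=0.$$

By the observation, either we obtain $\mathsf A$, or $\zeta\wedge d\zeta=0$ and we have $\mathsf C$. This completes the proof of (A).

### (d) Explicit connections for third-order ODEs

For $n=3$ we have $\theta\wedge d\theta=\Delta\,\nu$, where

$$\Delta=U_x-S_{\dot x}+US_{\ddot x}-SU_{\ddot x}.$$

An adjoint-symmetry $\Lambda$ gives $U=-D[\Lambda]/\Lambda-\phi_{\ddot x}$, and then $S$ by (2.3). The coefficient of $d\dot x\wedge d\ddot x$ in $d(\Lambda\theta)$ is

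$$E=\Lambda_{\dot x}-(\Lambda U)_{\ddot x}=2\Lambda_{\dot x}+\Lambda_{t\ddot x}+\dot x\Lambda_{x\ddot x}+\ddot x\Lambda_{\dot x\ddot x}+(\phi\Lambda)_{\ddot x\ddot x}.$$

The field $Z$ defined by $d(\Lambda\theta)=\iota_Z\nu$ satisfies $Z^0=E$ and $DZ=-\phi_{\ddot x}Z$. So $E=0$ is the usual test for $\Lambda$ to be an integrating factor. When $E$ or $\Delta$, as appropriate, is nonzero, rules (3a)–(3d) read respectively

$$\lambda=\frac{D[E]}{E}+\phi_{\ddot x},\qquad Q=\frac EM,\qquad M=\Lambda^2\Delta,\qquad \Lambda=\sqrt{\frac M\Delta}. \tag{3.5}$$

An adjoint-symmetry that fails the test therefore supplies a $\lambda$-symmetry.

### (e) Comparison between the orders

By (3.1), the part of an admissible set lying in $\{\mathsf N,\mathsf C,\mathsf A,\mathsf R\}$ has six possible forms. We name them by their strongest members: $\emptyset,\mathsf C,\mathsf R,\mathsf{AC},\mathsf A,\mathsf N$. The part lying in $\{\mathsf L,\mathsf Q,\mathsf M\}$ also has six forms: $\emptyset,\mathsf M,\mathsf L,\mathsf{LM},\mathsf Q,\mathsf{QM}$. Applying Table 1 gives Table 2.

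**Table 2.** Admissible sets, disregarding $\mathsf P$. The row gives the first part and the entries give the second.

| Row | $n=2$ | $n=3$ | $n=4$ | $n\ge5$ |
|---|---|---|---|---|
| $\emptyset$ | $\emptyset,\mathsf M$ | all six | all six | all six |
| $\mathsf C$ | $\mathsf L,\mathsf{LM},\mathsf Q$ | all six | all six | all six |
| $\mathsf R$ | $\mathsf L,\mathsf Q,\mathsf{QM}$ | all six | all six | all six |
| $\mathsf{AC}$ | $\mathsf{QM}$ | $\mathsf L,\mathsf Q,\mathsf{QM}$ | all six | all six |
| $\mathsf A$ | none | $\mathsf{QM}$ | $\mathsf L,\mathsf Q,\mathsf{QM}$ | all six |
| $\mathsf N$ | none | $\emptyset,\mathsf L$ | $\mathsf L,\mathsf{LM},\mathsf Q$ | all six |

The columns have 9, 24, 30 and 36 entries, of which 4, 9, 11 and 12 contain $\mathsf Q$. Each of the latter is admissible with or without $\mathsf P$. This gives the totals in the theorem.

## 4. Completeness of the interconnections

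We prove (B) by realising each entry of Table 2 with a rational first-order system. We then convert the system into a scalar equation, with or without a point symmetry.

### (a) A family of systems

Fix a transcendental number $\varepsilon$. Let $X_1,\dots,X_s$ be polynomial vector fields with coefficients in $\mathbb Q$, and let $\mathfrak g$ be the complex Lie algebra they generate. We use the systems

$$\dot y=\varepsilon\sum_{j=1}^s\frac{X_j(y)}{t-j}. \tag{4.1}$$

**Lemma 1.** *Consider (4.1) in any dimension.*

*(i) Every rational first integral is annihilated by $\mathfrak g$.*

*(ii) If $f$ is a differentially algebraic first integral, holomorphic near $(t^*,y^*)$, then the germs $(Yf)(t^*,\cdot)$, $Y\in\mathfrak g$, span a finite-dimensional space.*

*Proof.* (i) The coefficients of a rational first integral $h$ lie in a finitely generated extension of $\mathbb Q(\varepsilon)$. The field of complex Puiseux series in an indeterminate $\delta$ is algebraically closed and has infinite transcendence degree over $\mathbb Q(\delta)$. So the extension embeds in it, with $\varepsilon\mapsto\delta$.

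The image of $h$ has an expansion $\sum_{i\ge i_0}h_i\,\delta^{i/e}$, with $h_i\in\mathbb C(t,y)$ and $e$ a positive integer. Put $h_i=0$ for $i<i_0$. The embedding leaves the $X_j$ unchanged, so

$$\partial_th_i+\sum_j\frac{X_jh_{i-e}}{t-j}=0.$$

Suppose $h_{i-e}$ is independent of $t$. The $t$-derivative of a rational function has no residues. Hence $X_jh_{i-e}=0$ for every $j$, and then $\partial_th_i=0$. By induction, each $X_j$ annihilates every $h_i$, and so annihilates $h$.

(ii) Fix $k$. Let $\tau$ have as many components as $y$, and put $y(\tau)=\sum_{|\gamma|\le k}y_\gamma\tau^\gamma$. For a function $g$ and $|\gamma|\le k$, let $g_\gamma$ be the coefficient of $\tau^\gamma$ in $g(t,y(\tau))$.

A polynomial field $Y$ prolongs to a polynomial field $Y^{[k]}$ in the variables $y_\gamma$, characterised by $Y^{[k]}g_\gamma=(Yg)_\gamma$. Prolongation preserves brackets. The prolonged system again has the form (4.1), and the $f_\gamma$ are first integrals of it.

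Let $N$ be the transcendence degree of the field generated by $f$ and its derivatives. It does not depend on $k$. Any $N+1$ of the $f_\gamma$ are algebraically dependent over $\mathbb C(t,y_\gamma)$. Take a relation with the fewest monomials, normalised to have one coefficient equal to 1. Applying $D$ gives a shorter relation, so all the coefficients are first integrals.

Among relations whose coefficients are rational first integrals, choose one of least degree and apply $Y^{[k]}$, with $Y\in\mathfrak g$. By (i), the result is a nontrivial linear relation among the corresponding $(Yf)_\gamma$, with coefficients independent of $Y$.

Hence all minors of size $N+1$ of the matrix $\big((Yf)_\gamma\big)_{Y,\gamma}$ vanish identically. At $t=t^*$ and $y(\tau)=y^*+\tau$, its entries are the Taylor coefficients of $(Yf)(t^*,\cdot)$. Since $k$ is arbitrary, these germs span a space of dimension at most $N$. ∎

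A *chain* is a family of vector fields

$$Y(u)=\sum_{i=0}^k u^{(i)}(a)\,V_i,\qquad V_k\ne0.$$

Here $a$ is one of the coordinates, $u$ is an arbitrary polynomial in one variable, and the $V_i$ are fixed polynomial fields over $\mathbb Q$.

**Lemma 2.** *Suppose $Y(a^l)\in\mathfrak g$ for infinitely many $l$. Let the tensors below be differentially algebraic.*

*(i) If $\sigma$ is invariant, then $\mathcal L_{Y(u)}\sigma=0$. If $\sigma$ is a semi-invariant vector field or one-form, then $\sigma\wedge\mathcal L_{Y(u)}\sigma=0$. In both identities the coefficients of $u,u',u'',\dots$ vanish separately.*

*(ii) If $V_k(a)=0$, then every semi-invariant one-form $\theta$ and every semi-invariant vector field $Z$ satisfy*

$$\theta(V_k)=0,\qquad Z(a)=0. \tag{4.2}$$

*Proof.* (i) Lift (4.1) to pairs $(y,w)$, where the matrix $w$ obeys the variational equation. The lifted system has the form (4.1), and lifting preserves brackets.

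The components of an invariant $\sigma$ in the frame $w$ are differentially algebraic first integrals. For a semi-invariant $\sigma$, their ratios are. The lift of $Y$ sends each component of $\sigma$ to the same component of $\mathcal L_Y\sigma$. By Lemma 1, at each fixed $t^*$ the elements $Y\in\mathfrak g$ satisfying the stated identity form a subspace of finite codimension.

For $Y=Y(u)$ the identity has the form $\sum_{i\le k+1}u^{(i)}(a)B_i=0$, with $B_i$ independent of $u$. It holds for an infinite-dimensional space of polynomials $u$. If some $B_i(t^*,\cdot)$ were nonzero, we could restrict one component to a suitable line parallel to the $a$-axis. This would give a nonzero linear ODE with an infinite-dimensional solution space, which is impossible.

(ii) Write $V=V_k$. The coefficients of $u^{(k+1)}$ give $\theta(V)\,\theta\wedge da=0$ and $Z(a)\,Z\wedge V=0$. Contracting the first with $V$ and the second with $da$ gives $\theta(V)^2\,da=0$ and $Z(a)^2\,V=0$. ∎

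### (b) Prescribing the quantities that are present

Fix a row and an entry of Table 2. We form a list $\Sigma$ of $t$-independent tensors and *lines*, a line being a tensor up to a function factor. The row supplies some *base coordinates* and at most one member of $\Sigma$.

| Row | Base coordinates | Member of $\Sigma$ |
|---|---|---|
| $\emptyset$ | none | none |
| $\mathsf C$ | $q$ | the line of $dq$ |
| $\mathsf R$ | $q$ | $dq$ |
| $\mathsf{AC}$ | $q,p$ | $p\,dq$ |
| $\mathsf A$ | $q,p,r$ | $\omega_0=dr-p\,dq$ |
| $\mathsf N$ | $q,p,r$ | the line of $\omega_0$ |

Complete the base to $n$ coordinates by $z_1,\dots,z_m$, where $m\ge0$. Write $\partial_i=\partial/\partial z_i$ and $K_i=z_i\partial_i$.

If the entry contains $\mathsf M$, add $\nu$ to $\Sigma$. If it is $\mathsf Q$ or $\mathsf{QM}$, add a vector field $W$. If it is $\mathsf L$ or $\mathsf{LM}$, add only the line of $W$. We take $W=\partial_m$, with two exceptions:

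- In rows $\mathsf R,\mathsf{AC},\mathsf A$, if $m=0$, or if $m=1$ and the entry is $\mathsf Q$, take $W=\partial_q,\ p\partial_p,\ \partial_r$ respectively.
- In row $\mathsf N$ with $m=0$ and entry $\mathsf L$, take $W=\partial_p$.

If every $X_j$ preserves the members of $\Sigma$, then (4.1) has rational quantities of all the prescribed types.

Call a chain *available* if its members preserve $\Sigma$ and it has a *raising field*. By this we mean a polynomial field $X$ over $\mathbb Q$ which preserves $\Sigma$ and satisfies

$$[X,Y(a^l)]=c_l\,Y(a^{l+1}),\qquad c_l\ne0\ \text{ for } l\ge l_0.$$

Including $X$ and $Y(a^{l_0})$ among the $X_j$ makes Lemma 2 applicable to the chain. We do this for each of the finitely many chains named below for the chosen row and entry. If none is named, we take $\dot y=0$.

Most of our chains are *shears* $u(a)\partial_c$, where $c\ne a$ is a coordinate, or have the form

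$$T_{a,K}(u)=u(a)\partial_a+u'(a)K,\qquad K=\sum_{c\ne a}\kappa_c\,c\,\partial_c,\quad\kappa_c\in\mathbb Z.$$

The divergence of $T=T_{a,K}$ is $(1+\sum\kappa_c)u'$. Direct calculation gives

$$\begin{aligned}
[T(a^2),T(a^l)]&=(l-2)\,T(a^{l+1}),\\
[T(a^2),a^l\partial_c]&=(l-2\kappa_c)\,a^{l+1}\partial_c,\\
[aK,a^l\partial_c]&=-\kappa_c\,a^{l+1}\partial_c .
\end{aligned} \tag{4.3}$$

So $T$ is available whenever it preserves $\Sigma$. It then provides a raising field for every shear $u(a)\partial_c$ that preserves $\Sigma$.

### (c) Excluding null forms, adjoint-symmetries and integrating factors

In (c)–(e), all unknown tensors are differentially algebraic. Here $\theta$ denotes a semi-invariant one-form and $\omega$ an invariant one. Put $\kappa=1$ if $\mathsf M$ is prescribed, and $\kappa=0$ otherwise. Row $\mathsf R$ has nothing to exclude.

*Row $\emptyset$.* Use the shears $u(z_1)\partial_i$ for $i\ge2$, and $u(z_2)\partial_1$. They are raised by $T_{z_1,-K_2}(z_1^2)$ and $T_{z_2,-K_1}(z_2^2)$. All these fields are divergence-free. They commute with $\partial_m$ if $n\ge3$, and for $n=2$ the list $\Sigma$ does not involve $W$. By (4.2), $\theta(\partial_i)=0$ for all $i$. This excludes $\mathsf N$.

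In the remaining rows use the chain

$$G=T_{q,-\kappa K_1}\ \text{ in row }\mathsf C,\qquad G=T_{q,-p\partial_p}\ \text{ in rows }\mathsf{AC},\mathsf A,\mathsf N,$$

together with the shears $u(q)\partial_i$ for $1\le i\le m$. These preserve $\Sigma$. In particular, if $m=\kappa=1$ in row $\mathsf C$, the entry is $\mathsf{LM}$, so only the line of $\partial_1$ has to be preserved.

By (4.2), $\theta(\partial_i)=0$ for all $i$, and $\theta(\partial_p)=0$ whenever $p$ is present. Taking $u=1$ in the shears shows that the coefficients of $\omega$ are independent of the $z_i$.

*Row $\mathsf C$.* Here $\omega=h\,dq$, and the coefficient of $u'$ in $\mathcal L_G\omega$ is $h\,dq$. So $h=0$, which excludes $\mathsf A$.

*Row $\mathsf{AC}$.* Again $\omega=h\,dq$, and the same coefficient gives $h=ph_p$. If $d\omega=0$, then $h_p=0$ and so $h=0$. This excludes $\mathsf R$.

*Rows $\mathsf A$ and $\mathsf N$.* We show that $\theta$ is proportional to $\omega_0$. Since $\omega_0\wedge d\omega_0\ne0$, this excludes $\mathsf C$, and hence $\mathsf R$.

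Suppose first that we are not in the exceptional case $W=\partial_p$. For a polynomial $g(q,p)$, the field

$$H_g=g_p\partial_q-g_q\partial_p+(pg_p-g)\partial_r$$

preserves $\omega_0$, $\nu$, $\partial_r$ and all the $\partial_i$. Moreover $[H_{qp^2},H_{p^l}]=-l\,H_{p^{l+1}}$. Hence the chain

$$H_{u(p)}=-u(p)\partial_r+u'(p)(\partial_q+p\partial_r)$$

is available. It gives $\theta(\partial_q+p\partial_r)=0$, which proves the claim.

Now let $W=\partial_p$, so that $n=3$. Regard $p$ as $dr/dq$. The first prolongation of any field in the $(q,r)$-plane preserves the lines of $\omega_0$ and $\partial_p$. The chains $G$ and $T_{r,p\partial_p}$ are such prolongations, and so are

$$Y_1=u(q)\partial_r+u'(q)\partial_p,\qquad Y_2=u(r)\partial_q-u'(r)p^2\partial_p.$$

These two are raised by $G(q^2)$ and $T_{r,p\partial_p}(r^2)$ respectively.

Since $\mathcal L_{Y_2}dq=u'\,dr$, the form $\theta$ is not proportional to $dq$. So we may write $\theta=dr-g\,dq$. The coefficient of $u'$ in Lemma 2(i) gives $g_p=1$ for $Y_1$, and $g=pg_p$ for $G$. Hence $g=p$, as claimed.

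In row $\mathsf N$ we must also exclude $\mathsf A$. Use

$$T^*=T_{r,\;p\partial_p-2\kappa K_1},$$

omitting the last term when $m=0$, where $\kappa=0$. This chain satisfies $\mathcal L_{T^*}\omega_0=u'\omega_0$ and is divergence-free when $\kappa=1$. If $m=\kappa=1$, the entry is again $\mathsf{LM}$. So $T^*$ preserves $\Sigma$ in every case.

Write $\omega=h\omega_0$. The coefficient of $u'$ for $G$ gives $h_p=0$. The same coefficient for $T^*$ then gives $h=0$.

### (d) Excluding symmetries and $\lambda$-symmetries

Suppose $\mathsf Q$ is not prescribed, and let $Z$ be a semi-invariant vector field.

*Case $m\ge2$.* Use the shears $u(a)\partial_m$ for all coordinates $a\ne z_m$. If $a$ is a base coordinate, the raising field is $a(K_m-K_1)$. If $a=z_j$, it is $T_{z_j,-K_m}(z_j^2)$. These fields are divergence-free, annihilate the base coordinates and preserve the line of $\partial_m$. By (4.2), $Z=h\partial_m$.

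If $\mathsf L$ is not prescribed, add the shear $u(z_m)\partial_1$, raised by $T_{z_m,-K_1}(z_m^2)$. It gives $h=0$, which excludes $\mathsf L$.

If $\mathsf L$ is prescribed, add the chain $T_{z_1,-K_m}$ and suppose $Z$ is invariant. Taking $u=1$ in a shear gives $h_{z_m}=0$. The coefficient of $u'$ for the added chain gives $h=z_mh_{z_m}=0$. This excludes $\mathsf Q$.

*Case $m=1$.* The entry is $\mathsf L$ or $\mathsf{LM}$. For $\mathsf L$, use the shears $u(a)\partial_1$ for all base coordinates $a$, raised by $aK_1$, and the chain $T_{z_1,0}$. The shears give $Z=h\partial_1$. If $Z$ is invariant, the last chain gives $uh_{z_1}-u'h=0$, so $h=0$.

The entry $\mathsf{LM}$ occurs only in row $\mathsf C$ with $n=2$ and in row $\mathsf N$ with $n=4$. There a symmetry would contradict (c), by rule (2d) or (4c).

*Case $m=0$.* We are in row $\mathsf N$ with $n=3$, and rule (3e) together with (c) excludes $\mathsf Q$. If the entry is $\emptyset$, the chains $G$, $H_{u(p)}$ and $T^*$ give $Z(q)=Z(p)=Z(r)=0$. This excludes $\mathsf L$.

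### (e) Excluding multipliers

Suppose $\mathsf M$ is not prescribed. If $m\ge1$ and $\Sigma$ does not contain the vector field $\partial_1$ itself, the chain $T_{z_1,0}$ is available. An invariant form $h\nu$ then satisfies $uh_{z_1}+u'h=0$, so $h=0$.

Three cases remain:

- row $\mathsf C$ with $n=2$ and entry $\mathsf Q$;
- row $\mathsf N$ with $n=4$ and entry $\mathsf Q$;
- row $\mathsf N$ with $n=3$.

In these a multiplier would contradict (c), by rules (2d), (4c) and (3d) respectively.

Every entry of Table 2 is therefore realised by a rational system (4.1).

### (f) Scalar equations and Lie point symmetries

Let $x(t,y)$ be a polynomial for which

$$\det\frac{\partial(x,D[x],\dots,D^{n-1}[x])}{\partial y}\not\equiv0. \tag{4.4}$$

Then $(t,x,\dots,D^{n-1}[x])$ are local coordinates, in which $y$ and $D^n[x]$ are algebraic functions. The system becomes an equation (2.1) with algebraic $\phi$. The conclusions of (b)–(e) carry over, and only $\mathsf P$ depends on the choice of $x$.

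*With a point symmetry.* Let $\mathsf Q$ be prescribed, and put $x=\sum_{i=0}^{n-1}t^iw_i$. If $W$ is a coordinate field, let the $w_i$ be the coordinates, ordered so that $W=\partial/\partial w_0$. If $W=p\partial_p$, take $(w_i)=(p,pq)$ for $n=2$ and $(p,pq,pz_1)$ for $n=3$.

The determinant (4.4) is a polynomial in $\varepsilon$ over $\mathbb Q(t,y)$. Its constant term is $\prod_i i!\cdot\det(\partial w/\partial y)\ne0$. Since $\varepsilon$ is transcendental, (4.4) holds. The characteristic $W(x)$ equals $1$ or $x$, so $\partial_x$ or $x\partial_x$ is a point symmetry.

*Without point symmetries.* The point symmetry condition is

$$\xi\phi_t+\eta\phi_0+\sum_{i=1}^{n-1}\eta^{(i)}\phi_i=\eta^{(n)}\big|_{x^{(n)}=\phi},$$

where the $\eta^{(i)}$ are the usual prolongations. At a point where $\xi\ne0$ or $\eta\ne0$, it can be solved for $\phi_t$ or $\phi_0$. By repeated differentiation, the $k$-jet of $\phi$ at that point is a rational function of three data:

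- the point itself;
- the $(k+n)$-jet of $(\xi,\eta)$;
- the $k$-jet of the restriction of $\phi$ to the hyperplane $t=\text{const}$ or $x=\text{const}$, respectively.

Since $n\ge2$, these data involve $O(k^n)$ parameters. The space of all $k$-jets has dimension at least $\binom{k+n+1}{n+1}$. For large $k$, the jets just described therefore lie in a proper algebraic subset $\mathcal B$ of the jet space.

Choose a polynomial $\phi^*$ and a point $(t^*,y^*)$, with $t^*\notin\{1,\dots,s\}$, at which its $k$-jet is outside $\mathcal B$. Let $\Psi(t,c)$ be the solution of $x^{(n)}=\phi^*$ with initial data $c$ at $t^*$. Let $c(t,y)$ be the local first integrals of (4.1) with $c(t^*,y)=y$. The analytic function $\Psi(t,c(t,y))$ satisfies (4.4) at $(t^*,y^*)$ and converts (4.1) into $x^{(n)}=\phi^*$.

Take for $x(t,y)$ the Taylor polynomial of degree $k+n$ of this function at $(t^*,y^*)$. This leaves the $k$-jets of $x,D[x],\dots,D^n[x]$ unchanged. So (4.4) still holds, and the resulting algebraic $\phi$ has the same $k$-jet as $\phi^*$ at the chosen point.

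By analyticity, the $k$-jets of $\phi$ avoid $\mathcal B$ on a dense open set. Hence the equation has no nonzero point symmetry on any subdomain. This completes the proof of (B). ∎

## 5. Illustration

### (a) Example 1

For an arbitrary function $c(t)$, consider

$$\dddot x=\frac{2\ddot x^2}{\dot x}-\dot x^4-c(t)\dot x.$$

Substitution shows that $U=-\ddot x/\dot x$ and $S=3\dot x^3$ solve (2.3), and that $\Lambda=\dot x^{-3}$ satisfies $D[\Lambda]=-(U+\phi_{\ddot x})\Lambda$. So $\Lambda$ is an adjoint-symmetry.

Here $E=-2\dot x^{-4}$ and $\Delta=-6\dot x^2$. Thus $\Lambda$ is not an integrating factor, and the null forms are not compatible. Nevertheless, (3.5) gives the multiplier $M=-6\dot x^{-4}$ and then the symmetry $Q=1/3$, with no integration.

### (b) Example 2

The Schwarzian equation

$$\dddot x=\frac{3\ddot x^2}{2\dot x}+c(t)\dot x$$

has the symmetry $Z=\partial_x$ and the null forms $S=0$, $U=-\ddot x/\dot x-\dot x/x$. They are not compatible, since $\Delta=\dot x/x^2$. The pairing $\theta(Z)$ vanishes.

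The construction of Section 3(c) gives $\theta'=(\dot x/x^2)\,d\dot x$, $a=0$, $b=-2/x$ and $J=0$. Hence

$$\zeta=\frac1x\Big(d\ddot x-\frac{\ddot x}{\dot x}\,d\dot x\Big).$$

We obtain the compatible null forms $S=0$, $U=-\ddot x/\dot x$.

### (c) Example 3

We show that the link between null forms and $\lambda$-symmetries can fail in each direction for rational third-order equations. In (4.1) take $X_1=z_2\partial_1$ and $X_2=z_1^2\partial_2$. Up to nonzero constants, successive brackets of $X_1$ with $X_2$ give

$$T_{z_1,-K_2}(z_1^2),\qquad T_{z_2,-K_1}(z_2^2),\qquad z_2^2\partial_1.$$

By (4.3), $\mathfrak g$ contains $z_1^l\partial_2$ and $z_2^l\partial_1$ for all $l\ge2$.

First add a coordinate $q$ and take $X_3=q\partial_2$. Bracketing $z_2^l\partial_1$ with $X_3$ a total of $l$ times shows that $q^l\partial_1\in\mathfrak g$. By (4.2), there is no differentially algebraic semi-invariant vector field. With $x=z_1$, the system becomes

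$$\frac{d}{dt}\left\{(t-3)\left[(t-1)\ddot x+\dot x-\frac{\varepsilon^2x^2}{t-2}\right]\right\}=0. \tag{5.1}$$

This equation has the rational first integral in braces, the multiplier $(t-1)^2(t-3)$ and the null forms

$$U=\frac1{t-1},\qquad S=-\frac{2\varepsilon^2x}{(t-1)(t-2)}.$$

It has no differentially algebraic $\lambda$-symmetry.

Alternatively, add a coordinate $x$ and take $X_3=z_1\partial_x$. Then $[z_2^l\partial_1,X_3]=z_2^l\partial_x$ lies in $\mathfrak g$. By (4.2), there is no differentially algebraic semi-invariant one-form. The scalar equation is

$$\frac d{dt}\left\{(t-1)\frac d{dt}\big[(t-3)\dot x\big]\right\}=\frac{\varepsilon(t-3)^2\dot x^2}{t-2}. \tag{5.2}$$

It has the point symmetry $\partial_x$ and the multiplier $(t-1)(t-3)^2$. It has no differentially algebraic null forms, adjoint-symmetries or integrating factors. In both equations one may take $\varepsilon=\pi$.

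## 6. Panorama of interconnections

### (a) From one quantity to others

Let $n\ge3$, and fix a type. By Table 2, the only types common to all admissible sets containing it are those that follow from it by (3.1).

A point symmetry therefore guarantees only a dynamical symmetry and a $\lambda$-symmetry. An integrating factor guarantees only an adjoint-symmetry and compatible null forms. A multiplier guarantees nothing further.

### (b) From several quantities of one type to others

The same construction determines how many starting quantities are needed. Call vector fields or one-forms *independent* if they are linearly independent at a generic point.

The common kernel of $n-1$ independent semi-invariant one-forms gives a $\lambda$-symmetry. Dually, $n-1$ independent $\lambda$-symmetries give null forms, by the formula of Duarte & da Mota (2026). For $n\geq 3$ the number $n-1$ cannot be lowered, even if a multiplier is also known:

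- Take $\Sigma=\{dq_1,\dots,dq_{n-2},\nu\}$ with $m=2$. The argument of Section 4(d) gives an equation with $n-2$ independent integrating factors and no differentially algebraic $\lambda$-symmetry.
- Take $\Sigma=\{\partial_3,\dots,\partial_n,\nu\}$. The argument for row $\emptyset$ gives an equation with $n-2$ independent commuting symmetries and no differentially algebraic null forms.

Likewise, $n$ independent symmetries or adjoint-symmetries give $\mathsf Q$, $\mathsf A$ and $\mathsf M$, through the dual frame and the determinant. Here $n-1$ do not suffice:

- For $\Sigma=\{dq_1,\dots,dq_{n-1}\}$, the chains used for $m=1$ in Sections 4(d) and 4(e) exclude $\mathsf Q$ and $\mathsf M$.
- For $\Sigma=\{\partial_1,\dots,\partial_{n-1}\}$ with base coordinate $q$, the chains $u(q)\partial_q$ and $u(q)\partial_i$ exclude $\mathsf A$, as in row $\mathsf C$. The first of them excludes $\mathsf M$, as in Section 4(e).

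## 7. Conclusion

We have determined, in every order $n\ge2$, which of eight types of integrability quantity force which others in closed form. Apart from the implications contained in the definitions, such connections occur only in orders two, three and four, and they all follow from Table 1. Each can be carried out by algebra and differentiation. Allowing quadratures or differentially algebraic special functions adds no further connection.

The realising systems are rational and involve a transcendental constant. The scalar equations obtained from them are in general algebraic, although (5.1) and (5.2) are rational. We have not decided whether every admissible set can be realised by a scalar equation with rational $\phi$.
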